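\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Wreath products, proper actions and $L_p$ compression for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if two countable groups act metrically properly on $L_p$-spaces, with $p>2$, then their wreath product acts metrically properly on an $L_q$-space for every $q>p$. The same holds for coarse embeddings and for the positivity of (equivariant) compression, which answers a question of S.~Li up to an arbitrarily small increase of the exponent. For word metrics with infinitely many generators, we show that this increase cannot be avoided.
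\end{abstract}

\section*{Introduction}

An isometric action of a countable group on a Banach space is \emph{metrically proper}, or simply \emph{proper}, if for every $R$ only finitely many group elements move the origin by at most $R$. We consider actions on \emph{$L_p$-spaces}, that is, on real spaces $L_p(\Omega,\mu)$ with $\mu$ a $\sigma$-finite measure on a standard Borel space. For $1\leqslant p\leqslant 2$, a group has a proper action on an $L_p$-space exactly when it has the Haagerup property \cite{CDH}. For large $p$ there are many more examples: Yu \cite{Yu} constructed such actions for all hyperbolic groups, including those with property (T).

Stalder and Valette \cite{SV} showed how to turn a proper action of $G$ into one of $G\wr\Z$. With Cornulier \cite{CSV}, they later proved that the Haagerup property is stable under all wreath products. Arnt \cite{Arn} showed that $G\wr H$ acts properly on an $L_p$-space if $G$ does and $H$ has the Haagerup property. These results need a proper action of the base $H$ on a space with measured walls, which an infinite group with property (T) never has. We remove this restriction.

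\begin{Thm}\label{Act}
Let $2<p<q<\infty$. If two countable groups $G$ and $H$ act properly on $L_p$-spaces, then $G\wr H=G^{(H)}\rtimes H$ acts properly on an $L_q$-space.
\end{Thm}

Now give each group the word metric of a generating set, which may be infinite. The group $G\wr H$ is always generated by the union of the sets chosen for $G$ and $H$. A map $f$ from $H$ to a Banach space is a \emph{coarse embedding} if it is Lipschitz and $\|f(x)-f(y)\|\to\infty$ as $d(x,y)\to\infty$. Following Guentner and Kaminker \cite{GuKa}, the \emph{$L_p$ compression} $\alpha_p(H)$ is the supremum of the $\alpha\in[0,1]$ for which some Lipschitz map $f$ to an $L_p$-space satisfies
\[
\|f(x)-f(y)\|\geqslant c\, d(x,y)^\alpha \qquad (x,y\in H)
\]
with $c>0$. A map is \emph{equivariant} if it is an orbit map of an isometric action. Allowing only such maps defines the \emph{equivariant compression} $\alpha_p^\#(H)$.

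For finitely generated groups and $1\leqslant p\leqslant2$, wreath products preserve coarse embeddability into $L_p$ \cite{CSV,Li} and positivity of $\alpha_p$ \cite{Li}; see also \cite{Gen}. The proofs begin by embedding $L_p$ into $L_1$, which is impossible for $p>2$. Li \cite[Remark 1.2]{Li} asked whether the two statements remain true in that range.

\begin{Thm}\label{Comp}
Let $2<p<q<\infty$, and let $G,H$ be countable groups with generating sets.
\begin{enumerate}
\item If $G$ and $H$ embed coarsely into $L_p$-spaces, then $G\wr H$ embeds coarsely into an $L_q$-space.
\item With $\alpha=\min\{\alpha_p(G),\alpha_p(H)\}$, one has
\[
\alpha_q(G\wr H)\geqslant \frac{\alpha p}{2\alpha p+q}\ .
\]
The same inequality holds for the equivariant compressions.
\end{enumerate}
\end{Thm}

Since $q$ may be as close to $p$ as we wish, both of Li's questions have a positive answer when read as questions about the range $p>2$.

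\begin{Cor}\label{Range}
Let $p_0\geqslant 2$. The class of finitely generated groups that embed coarsely into an $L_p$-space for every $p>p_0$ is stable under wreath products. So is the class of those with $\alpha_p>0$ for every $p>p_0$. Both statements also hold with ``some'' in place of ``every''.
\end{Cor}

At a single exponent, Theorem \ref{Comp} is false.

\begin{Thm}\label{Sharp}
For every $p>2$ there is a countable abelian group $H$, with an infinite generating set, such that $\alpha_p^\#(H)\geqslant 1/p$ while $(\Z/2\Z)\wr H$ embeds coarsely into no $L_p$-space.
\end{Thm}

We do not know whether one can take $q=p$ in Theorem \ref{Act}, or in Theorem \ref{Comp} when $H$ is finitely generated. That form of Li's questions remains open.

Our method comes from \cite{SV}. There, $G\wr\Z$ acts on two trees, which record the lamps to the left and to the right of the lamplighter, while an $\ell^p$-product records the values of the lamps. We observe that each coordinate of a map $H\to L_p$ gives such a pair of trees. Every one of these trees has a distinguished end. This lets us map it to $L_q$ so that the $q$-th power of the norm is comparable to the $p$-th power of the distance \emph{at all scales}, and such an estimate can be integrated over the coordinates.

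Some ingredients have appeared before. Restricting configurations to half-spaces is the construction of \cite{CSV}. Power weights along rays are used in \cite{GuKa,NP}. For trivial lamps, our construction gives, up to constants, the passage from $L_p$ to $L_q$ of Mendel and Naor \cite{MN1} and its equivariant version by Marrakchi and de la Salle \cite{MdS}. The proof of Theorem \ref{Sharp} borrows the comparison of dense and sparse directions in a torus from \cite{MN2,Nao}, and its last step is related to Markov convexity \cite{LNP}.

\section{Preliminaries: configurations and real trees}\label{Prel}

In Sections \ref{Prel} to \ref{SecComp} we fix $2<p<q<\infty$ and put $\Gamma=G\wr H$. The symbol $\asymp$ denotes equality up to positive factors depending only on $p$ and $q$.

An element of $\Gamma$ is a pair $\gamma=(\lambda,x)$, where $x\in H$ and $\lambda\in G^{(H)}$ is a finitely supported map $H\to G$. The group $H$ acts on $G^{(H)}$ by $(h\lambda)_z=\lambda_{h^{-1}z}$. Given $\gamma=(\lambda,x)$ and $\gamma'=(\lambda',x')$, we always write
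\[
\Delta=\{z\in H:\lambda_z\neq\lambda'_z\}\ ,\qquad K=\Delta\cup\{x,x'\}\ .
\]
Visiting the points of $\Delta$ one after the other shows that
\begin{equation}\label{Length}
d(\gamma,\gamma')\leqslant(|\Delta|+1)\diam K+\sum_{z\in\Delta}d(\lambda_z,\lambda'_z)\ .
\end{equation}

Let $u:H\to\R$ be any function. For $t\in\R$, let $\lambda^t$ be the configuration equal to $\lambda$ on $\{u<t\}$ and trivial elsewhere. We set
\[
T_u=\{(t,\kappa)\in\R\times G^{(H)}:\kappa=\kappa^t\}\ ,
\]
and we call $t$ the \emph{height} of $(t,\kappa)$. We write $(t,\kappa)\leqslant(t',\kappa')$ if $t\leqslant t'$ and $\kappa=(\kappa')^t$. The points below a given one form a half-line. Since supports are finite, any two points have a greatest common lower bound, their \emph{meet}. If the two points have heights $t,t'$ and their meet has height $m$, we define their distance to be $t+t'-2m$. This makes $T_u$ a real tree. We equip it with the product of Lebesgue measure and counting measure, and we map $\Gamma$ to it by
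\[
o_u(\lambda,x)=\big(u(x),\lambda^{u(x)}\big)\ .
\]
For $H=\Z$ and $u(n)=n$, the trees $T_u$ and $T_{-u}$ are the two Bass-Serre trees of \cite{SV}. The distance formulas given there extend as follows, with $\osc_Ku=\max_Ku-\min_Ku$.

\begin{Lem}\label{Dist}
One has $d(o_u\gamma,o_u\gamma')=u(x)+u(x')-2\min_Ku$. Consequently,
\[
d(o_u\gamma,o_u\gamma')+d(o_{-u}\gamma,o_{-u}\gamma')=2\osc_Ku\ .
\]
\end{Lem}

\begin{proof}
The points $o_u\gamma$ and $o_u\gamma'$ have a common lower bound at height $t$ if and only if $t\leqslant u(x)$, $t\leqslant u(x')$ and $\lambda^t=(\lambda')^t$. The last condition means that $u\geqslant t$ on $\Delta$. So their meet has height $\min_Ku$. Adding the formulas for $u$ and $-u$ gives the second statement.
\end{proof}

Put $\sigma=(p-1)/q$. To a point $a\in T_u$ of height $s$ we attach the function $\psi_a$ on $T_u$ whose value at $(t,\kappa)$ is $(s-t)^\sigma$ if $(t,\kappa)\leqslant a$, and $0$ otherwise. These functions are not in $L_q$, but their differences are.

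\begin{Lem}\label{Snow}
For all $a,b\in T_u$, one has $\int_{T_u}|\psi_a-\psi_b|^q\asymp d(a,b)^p$.
\end{Lem}

\begin{proof}
Let $r$ and $r'$ be the distances from $a$ and $b$ to their meet. We may assume $r\geqslant r'$, so that $r\leqslant d(a,b)\leqslant2r$. Since $\sigma q=p-1$, the two segments joining the meet to $a$ and $b$ contribute $(r^p+r'^p)/p$ to the integral. The half-line below the meet contributes
\[
\int_{r'}^\infty\big((r-r'+y)^\sigma-y^\sigma\big)^q\,dy\leqslant(r-r')^p\int_0^\infty\big((1+y)^\sigma-y^\sigma\big)^q\,dy\ .
\]
The last integral is finite, because $(1-\sigma)q=q-p+1>1$.
\end{proof}

This is the only place where we use $q>p$.

Consider now a map $\varphi:H\to L_p(\Omega,\mu)$. Choose measurable representatives and put $u_\omega(x)=\varphi(x)(\omega)$. We gather the trees of all coordinates into the set
\[
Z=\{(\omega,\varepsilon,t,\kappa):\omega\in\Omega,\ \varepsilon=\pm1,\ (t,\kappa)\in T_{\varepsilon u_\omega}\}\ .
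\]
It is a measurable subset of $\Omega\times\{\pm1\}\times\R\times G^{(H)}$, and we give it the product measure. For $(\lambda,x)\in\Gamma$, define a measurable function on $Z$ by
\begin{equation}\label{DefPsi}
\Psi(\lambda,x)(\omega,\varepsilon,t,\kappa)=
\begin{cases}
(\varepsilon u_\omega(x)-t)_+^\sigma&\text{if }\kappa=\lambda^t\ ,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $\lambda^t$ is taken with respect to $\varepsilon u_\omega$. On the tree $T_{\varepsilon u_\omega}$, this is the function $\psi_a$ with $a=o_{\varepsilon u_\omega}(\lambda,x)$. Lemmas \ref{Dist} and \ref{Snow} and Fubini's theorem therefore give:

\begin{Cor}\label{Osc}
For all $\gamma,\gamma'\in\Gamma$, one has
\[
\|\Psi(\gamma)-\Psi(\gamma')\|_{L_q(Z)}^q\asymp\int_\Omega(\osc_Ku_\omega)^p\,d\mu(\omega)\ .
\]
\end{Cor}

The right-hand side is finite since $K$ is finite. It is at least $\|\varphi(z)-\varphi(z')\|^p$ for all $z,z'\in K$, with equality when $K=\{z,z'\}$.

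\section{Proper actions on $L_q$-spaces}\label{SecAct}

An isometric action of $H$ on $L_p(\Omega,\mu)$ is affine, by the Mazur-Ulam theorem. Let $\pi$ be its linear part. Since $p\neq2$, the Banach-Lamperti theorem \cite{Lam} describes $\pi$ as follows. After removing a null set, there are a non-singular action of $H$ on $\Omega$ and a measurable map $c:H\times\Omega\to\R\setminus\{0\}$, with $c(hh',\omega)=c(h,h'\omega)c(h',\omega)$, such that
\begin{equation}\label{Lamperti}
(\pi(h)\xi)(h\omega)=c(h,\omega)\,\xi(\omega)\ ,\qquad
\int\Phi(h\omega)\,|c(h,\omega)|^{-p}\,d\mu(\omega)=\int\Phi\,d\mu
\end{equation}
for all $\xi\in L_p$ and all measurable $\Phi\geqslant0$.

\begin{Lem}\label{Equiv}
If $\varphi$ is equivariant, then so is the map $\gamma\mapsto\Psi(\gamma)-\Psi(1)$ from $\Gamma$ to $L_q(Z)$.
\end{Lem}

\begin{proof}
After a translation we may assume $\varphi(1)=0$, so that $\varphi(hz)=\varphi(h)+\pi(h)\varphi(z)$. As $H$ is countable, we may remove an invariant null set and assume that
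\[
u_{h\omega}(hz)=u_{h\omega}(h)+c(h,\omega)\,u_\omega(z)
\]
for all $h,z,\omega$. Let $\zeta=(\omega,\varepsilon,t,\kappa)\in Z$ and $h\in H$, and write $c=c(h,\omega)$. We set
\[
h\cdot\zeta=(h\omega,\varepsilon',t',h\kappa)\ ,\quad\text{where}\quad
\varepsilon'=\varepsilon\operatorname{sign}c\ ,\quad t'=|c|\,t+\varepsilon'u_{h\omega}(h)\ .
\]
The number $t'$ is characterized by the identities
\begin{equation}\label{Level}
\varepsilon'u_{h\omega}(hz)-t'=|c|\,\big(\varepsilon u_\omega(z)-t\big)\qquad(z\in H)\ .
\end{equation}
These show that $h$ maps $\{\varepsilon u_\omega<t\}$ onto $\{\varepsilon'u_{h\omega}<t'\}$, so that $h\cdot\zeta\in Z$. Together with the cocycle relation for $c$, they also show that we have defined an action of $H$. The group $G^{(H)}$ acts on $Z$ by
\[
\lambda\cdot\zeta=(\omega,\varepsilon,t,\lambda^t\kappa)\ .
\]
One has $h\cdot(\lambda\cdot\zeta)=(h\lambda)\cdot(h\cdot\zeta)$, so the two actions combine into an action of $\Gamma$.

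For $\gamma=(\lambda,h)$ and a measurable function $F$ on $Z$, define $\rho(\gamma)F$ by
\[
(\rho(\gamma)F)(\gamma\cdot\zeta)=|c(h,\omega)|^\sigma F(\zeta)\ .
\]
This is a linear action of $\Gamma$. The group $G^{(H)}$ preserves the measure of $Z$. An element $h\in H$ has Jacobian $|c|^{-p}$ in the variable $\omega$, by (\ref{Lamperti}), and $|c|$ in the variable $t$. Since $\sigma q+1-p=0$, the operators $\rho(\gamma)$ are isometries of $L_q(Z)$.

Finally, $\rho(\gamma)\Psi(\gamma')=\Psi(\gamma\gamma')$ for all $\gamma'\in\Gamma$. For $\gamma\in H$ this follows from (\ref{DefPsi}) and (\ref{Level}). For $\gamma\in G^{(H)}$ it follows from $(\lambda\lambda')^t=\lambda^t(\lambda')^t$. Hence
\[
\gamma\cdot F=\rho(\gamma)F+\Psi(\gamma)-\Psi(1)
\]
is an isometric action on $L_q(Z)$, and $\gamma\cdot0=\Psi(\gamma)-\Psi(1)$.
\end{proof}

The trees tell us where two configurations differ, but not by how much. As in \cite{SV}, we recover this information from a product of copies of a space on which $G$ acts. The next proposition is the basis of both Theorem \ref{Act} and Theorem \ref{Comp}.

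\begin{Prop}\label{Key}
Let $\varphi$ and $\chi$ be maps from $H$ and $G$ to $L_p$-spaces. There is a map $\Theta$ from $\Gamma$ to an $L_q$-space such that $\Theta(1)=0$ and
\[
\|\Theta(\gamma)-\Theta(\gamma')\|^q\asymp\int_\Omega(\osc_Ku_\omega)^p\,d\mu(\omega)+\sum_{z\in\Delta}\|\chi(\lambda_z)-\chi(\lambda'_z)\|^p\ .
\]
If $\varphi$ and $\chi$ are equivariant, then so is $\Theta$.
\end{Prop}

\begin{proof}
Apply Corollary \ref{Osc} to $\chi$, with $G$ as base and with trivial lamps. We get a map $\tilde\chi$ from $G$ to an $L_q$-space $E$ such that $\tilde\chi(1)=0$ and
\[
\|\tilde\chi(g)-\tilde\chi(g')\|^q\asymp\|\chi(g)-\chi(g')\|^p\ .
\]
Define $\Theta$, with values in the $\ell^q$-sum of $L_q(Z)$ and $\ell^q(H;E)$, by
\[
\Theta(\lambda,x)=\big(\Psi(\lambda,x)-\Psi(1),\ (\tilde\chi(\lambda_z))_{z\in H}\big)\ .
\]
The estimate follows from Corollary \ref{Osc}.

Suppose that $\varphi$ and $\chi$ are equivariant. By Lemma \ref{Equiv}, the first component of $\Theta$ is equivariant, and $\tilde\chi$ is the orbit map of $0$ for an isometric action of $G$ on $E$. Then $((\lambda,x)\cdot\xi)_z=\lambda_z\cdot\xi_{x^{-1}z}$ defines an isometric action of $\Gamma$ on $\ell^q(H;E)$. The orbit map of $0$ for this action is the second component of $\Theta$.
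\end{proof}

\begin{proof}[Proof of Theorem \ref{Act}]
Let $\varphi$ and $\chi$ be the orbit maps of $0$ for proper actions of $H$ and $G$, and let $\Theta$ be given by Proposition \ref{Key}. Fix $R>0$ and let $\gamma=(\lambda,x)$ satisfy $\|\Theta(\gamma)\|\leqslant R$. We apply the estimate with $\gamma'=1$, so that $K$ consists of $1$, $x$ and the support of $\lambda$. It gives a constant $R'$, independent of $\gamma$, such that $\|\varphi(z)\|\leqslant R'$ and $\|\chi(\lambda_z)\|\leqslant R'$ for all $z\in K$.

Thus $x$ and the support of $\lambda$ lie in a fixed finite subset of $H$, and the values of $\lambda$ lie in a fixed finite subset of $G$. Only finitely many elements $\gamma$ satisfy these conditions.
\end{proof}

\section{Coarse embeddings and compression: Theorem \ref{Comp}}\label{SecComp}

In view of (\ref{Length}), we still have to control the number $|\Delta|$.

\begin{Lem}\label{Count}
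There is an equivariant map $\Xi$ from $\Gamma$ to an $L_q$-space such that $\|\Xi(\gamma)-\Xi(\gamma')\|^2=2|\Delta|$.
\end{Lem}

\begin{proof}
The map $(\lambda,x)\mapsto(\delta_{\lambda_z}-\delta_1)_{z\in H}$ to the Hilbert space $\ell^2(H;\ell^2(G))$ is equivariant and satisfies the formula. The Gaussian process indexed by a Hilbert space embeds that space linearly and, after rescaling, isometrically into an $L_q$-space. Every orthogonal representation extends to this $L_q$-space through a measure-preserving action. Composing the two maps gives $\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Comp}]
Let $\varphi$ and $\chi$ be Lipschitz maps from $H$ and $G$ to $L_p$-spaces, and consider the map $\Theta\oplus\Xi$. It is equivariant whenever $\varphi$ and $\chi$ are.

We first check that it is Lipschitz. If $\gamma$ and $\gamma'$ are adjacent, there are two cases. Either $\Delta$ is empty and $x,x'$ are adjacent, or $K=\Delta=\{x\}$ and $\lambda_x,\lambda'_x$ are adjacent. In both cases Proposition \ref{Key} and Lemma \ref{Count} bound the distance between the images by a constant.

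Now let $\gamma\neq\gamma'$, and let $D$ be the distance between their images. For some constant $C$ and all $z,z'\in K$, we have
\begin{equation}\label{Three}
|\Delta|\leqslant D^2\ ,\qquad\|\varphi(z)-\varphi(z')\|\leqslant CD^{q/p}\ ,\qquad\|\chi(\lambda_z)-\chi(\lambda'_z)\|\leqslant CD^{q/p}\ .
\end{equation}
If $\varphi$ and $\chi$ are coarse embeddings, a bound on $D$ therefore bounds $|\Delta|$, $\diam K$ and every $d(\lambda_z,\lambda'_z)$. By (\ref{Length}) it bounds $d(\gamma,\gamma')$. This proves the first part.

For the second part we may assume $\alpha>0$. Take $0<\beta<\alpha$, and choose $\varphi$ and $\chi$ satisfying the compression inequality with exponent $\beta$. By (\ref{Three}), the numbers $\diam K$ and $d(\lambda_z,\lambda'_z)$ are at most $C'D^{q/(\beta p)}$. One of them is at least $1$, so $D$ is bounded below by a positive constant. Then (\ref{Length}) gives
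\[
d(\gamma,\gamma')\leqslant C'(2D^2+1)\,D^{q/(\beta p)}\leqslant C''D^{(2\beta p+q)/(\beta p)}\ .
\]
Letting $\beta$ tend to $\alpha$ gives the stated bound, in both the non-equivariant and the equivariant case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Range}]
For ``every'', given $q>p_0$, apply Theorem \ref{Comp} with any $p$ strictly between $p_0$ and $q$. For ``some'', note that Theorem \ref{Comp} with one trivial factor lets us raise the exponent of a single group. We may thus use the same exponent for $G$ and $H$.
\end{proof}

\section{The limit case $q=p$: Theorem \ref{Sharp}}\label{SecSharp}

In this section $p>2$ is fixed, and $C$ denotes various constants depending only on $p$. Given integers $n,m\geqslant2$, we view $X=(\Z/m\Z)^n$ inside the torus $\T=(\R/m\Z)^n$, which carries its Haar probability measure. For $h\in X$, set
\[
\nu(h)=\Big(\frac1n\sum_{j=1}^n|h_j|^p\Big)^{1/p}\ ,
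\]
where $|h_j|$ is the distance from $h_j$ to $0$ in $\Z/m\Z$. We take $\{h:\nu(h)\leqslant2\}$ as generating set for $X$. The word length then satisfies
\begin{equation}\label{Word}
\nu(h)/2\leqslant|h|\leqslant\nu(h)+1\ .
\end{equation}
The first inequality is the triangle inequality. For the second, lift $h$ to a shortest vector of $\Z^n$, cut that vector into $\lceil\nu(h)\rceil$ equal parts, and round the coordinates of the intermediate points down.

Theorem \ref{Sharp} reduces to a statement about these finite groups.

\begin{Prop}\label{Finite}
For every integer $M\geqslant1$, one can choose $n$ and $m$ so that the following holds. For every $1$-Lipschitz map $F$ from $(\Z/2\Z)\wr X$ to an $L_p$-space, there are $\gamma,\gamma'$ with $d(\gamma,\gamma')\geqslant M/4$ and $\|F(\gamma)-F(\gamma')\|\leqslant C$.
\end{Prop}

We will find a family of directions along which $F$ is almost affine, and then show that the lamps have almost no effect on its slope.

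For $i\geqslant1$, put $\theta_i=2^{-ip}$. Let $v_i\in\Z^n$ be a random vector with independent coordinates, each equal to $2^i$ or $-2^i$ with probability $\theta_i/2$, and to $0$ otherwise. For a smooth function $g$ on $\T$, we write $\|\nabla g\|_r$ for the $L_r$-norm of the Euclidean length of its gradient.

We use two classical results. The first is Rosenthal's inequality \cite{Ros}: independent centred random variables satisfy, for $r\geqslant2$,
\[
\E\Big|\sum_jY_j\Big|^r\leqslant C_r\Big(\sum_j\E|Y_j|^r+\Big(\sum_j\E Y_j^2\Big)^{r/2}\Big)\ .
\]
The second is the dimension-free bound for Riesz transforms, due to Stein \cite{Ste} on $\R^n$ and to Bakry \cite{Bak} on complete manifolds of non-negative Ricci curvature. If $\mathcal L$ is the non-negative Laplacian of $\T$ and $1<r<\infty$, then
\begin{equation}\label{Riesz}
C_r^{-1}\|\mathcal L^{1/2}g\|_r\leqslant\|\nabla g\|_r\leqslant C_r\|\mathcal L^{1/2}g\|_r\ ,
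\end{equation}
with $C_r$ independent of $n$ and $m$.

\begin{Lem}\label{Affine}
For every smooth $g:\T\to\R$ and all $i,J\geqslant1$, one has
\begin{align*}
\E\|g(\cdot+v_i)-g\|_p^p&\leqslant C\,\|\nabla g\|_p^p\ ,\\
\frac1J\sum_{i=1}^J\E\|g(\cdot+v_i)-2g+g(\cdot-v_i)\|_p^p&\leqslant CJ^{-1/2}\,\|\nabla g\|_p^p\ .
\end{align*}\end{Lem}

\begin{proof}
Let $r\geqslant2$ and $w\in\R^n$, with Euclidean norm $|w|$. Since $\theta_i^{r/2}\leqslant\theta_i$, Rosenthal's inequality gives $\E|\langle w,v_i\rangle|^r\leqslant2C_r\theta_i2^{ir}|w|^r$. Integrating the gradient along segments, we have $\|g(\cdot+v)-g\|_r\leqslant\|\langle\nabla g,v\rangle\|_r$ for every $v$. Hence
\begin{equation}\label{First}
\E\|g(\cdot+v_i)-g\|_r^r\leqslant2C_r\,\theta_i2^{ir}\,\|\nabla g\|_r^r\ .
\end{equation}
For $r=p$, this is the first inequality of the lemma.

We obtain the second by interpolation. Give the set of triples $(x,i,v)$, with $x\in\T$ and $1\leqslant i\leqslant J$, the measure which is $(J\theta_i)^{-1}$ times the product of Haar measure and the law of $v_i$ on the $i$-th piece. For a function $f$ on $\T$, put $g=\mathcal L^{-1/2}(f-\int f)$ and
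\[
Uf(x,i,v)=2^{-i}\big(g(x+v)-2g(x)+g(x-v)\big)\ .
\]
By (\ref{First}) and (\ref{Riesz}), the linear operator $U$ has norm at most $C$ from $L_{2p}$ to $L_{2p}$.

We claim that its norm from $L_2$ to $L_2$ is at most $CJ^{-1/2}$. By Plancherel's formula, it suffices to show that
\begin{equation}\label{Mult}
\sum_{i\geqslant1}\frac{\E(1-\cos\langle\xi,v_i\rangle)^2}{\theta_i4^i|\xi|^2}\leqslant C\qquad(\xi\in\R^n,\ \xi\neq0)\ .
\end{equation}
Fix $i$, and write $\theta=\theta_i$ and $y=2^i\xi$. Call an index $j$ \emph{large} if $|y_j|>1$. The probability that $v_i$ has a non-zero coordinate of large index is at most $\theta$ times the number of large indices. Outside this event, $\langle\xi,v_i\rangle$ equals the sum $Y$ of the terms with the other indices, and
\[
\E Y^4\leqslant\theta\sum_{|y_j|\leqslant1}y_j^4+3\theta^2|y|^4\ .
\]
Since $(1-\cos s)^2\leqslant\min\{s^4/4,4\}$, we obtain
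\[
\E(1-\cos\langle\xi,v_i\rangle)^2\leqslant4\theta\sum_j\min\{y_j^4,1\}+\min\{\theta^2|y|^4,4\}\ .
\]
So the $i$-th term of (\ref{Mult}) is at most
\[
4\sum_{j:\,\xi_j\neq0}\frac{\xi_j^2}{|\xi|^2}\min\{y_j^2,y_j^{-2}\}+\min\Big\{\theta|y|^2,\frac4{\theta|y|^2}\Big\}\ .
\]
As $i$ varies, each $y_j^2$ is a geometric sequence of ratio $4$, and $\theta|y|^2$ is a geometric sequence of ratio $2^{2-p}<1$. Summing over $i$ proves (\ref{Mult}).

By the Riesz-Thorin theorem, $U$ has norm at most $CJ^{-1/(2p-2)}$ from $L_p$ to $L_p$. Apply this to $f=\mathcal L^{1/2}g$. Since $\theta_i2^{ip}=1$, the left-hand side of the second inequality is $\|Uf\|_p^p$. We conclude by (\ref{Riesz}) and the inequality $p/(2p-2)\geqslant1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Finite}]
Put $N=\lceil M^p\rceil$, $L=MN$ and $T=NL+M$. Choose an integer $J\geqslant T^{4p}$ and set $m=2^{J+1}M$. By the law of large numbers, we can choose $n$ so large that, for every $i\leqslant J$, the event $\nu(v_i)\geqslant1/2$ has probability at least $1/2$. Let $F$ take its values in $L_p(\Omega,\mu)$.

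\smallskip\noindent\textbf{(a) Smoothing.}
For $x\in\T$, let $[x]\in X$ be obtained by rounding the coordinates down. With $\eta$ a standard Gaussian vector in $\R^n$, set
\[
f(\lambda,x)=F(\lambda,[x])\ ,\qquad g(\lambda,x)=\E f(\lambda,x+\eta)\ .
\]
By (\ref{Word}), the word distance from $[x]$ to $[x+\eta]$ is at most $(\frac1n\sum_j|\eta_j|^p)^{1/p}+2$. Hence $\E\|f(\lambda,x+\eta)-f(\lambda,x)\|^p\leqslant C$, and in particular
\begin{equation}\label{Close}
\|g(\lambda,x)-F(\lambda,[x])\|\leqslant C\qquad\text{for all }\lambda,x\ .
\end{equation}
At each point of $\Omega$, the function $g$ is smooth in $x$, with gradient
\[
\nabla g(\lambda,x)=\E\big[\eta\,(f(\lambda,x+\eta)-f(\lambda,x))\big]\ .
\]
The inequalities of Bessel and Jensen give $|\nabla g(\lambda,x)|^p\leqslant\E|f(\lambda,x+\eta)-f(\lambda,x)|^p$ pointwise on $\Omega$. Therefore $\int_\Omega|\nabla g(\lambda,x)|^p\,d\mu\leqslant C$ for all $\lambda,x$.

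\smallskip\noindent\textbf{(b) Choice of the directions.}
Let $\lambda$ be uniform in $(\Z/2\Z)^X$, let $x$ be uniform in $\T$, and let $v$ have the law of $v_i$, all three being independent. Write $\nn{\cdot}$ for the $L_p$-norm in the variables $(\lambda,x,v,\omega)$, and put
\[
g_t=g(\lambda,x+tv)\quad(t\in\Z)\ ,\qquad w=g_1-g_0\ .
\]
Apply Lemma \ref{Affine} for fixed $\lambda$ and $\omega$, and integrate. We find an index $i\leqslant J$, fixed from now on, such that
\[
\nn{w}\leqslant C\ ,\qquad\nn{g_1-2g_0+g_{-1}}\leqslant CJ^{-1/(2p)}\leqslant CT^{-2}\ .
\]
By translation invariance in $x$, the last bound holds for every $g_{t+1}-2g_t+g_{t-1}$. Summing twice gives
\begin{equation}\label{Line}
\nn{g_t-g_0-tw}\leqslant C\qquad(0\leqslant t\leqslant T)\ .
\end{equation}

\smallskip\noindent\textbf{(c) Effect of the lamps on the slope $w$.}
Let $A_t$ be the operator that averages over the value of $\lambda$ at the site $[x]+tv$, and let $D_t=I-A_t$. Thus $D_t$ is half the difference between a function and its value after switching that lamp. All these operators commute, and they are contractions for $\nn{\cdot}$.

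Switching the lamp under the lamplighter moves $F$ by at most $1$. Since $[x+tv]=[x]+tv$, inequality (\ref{Close}) gives $\nn{D_tg_t}\leqslant C$. With (\ref{Line}), this yields
\begin{equation}\label{Vanish}
\nn{D_t(g_0+tw)}\leqslant C\qquad(0\leqslant t\leqslant T)\ .
\end{equation}
For distinct $s,t\in[0,T]$, we have
\[
(t-s)D_sD_tw=D_sD_t(g_0+tw)-D_tD_s(g_0+sw)\ ,
\]
and so $\nn{D_sD_tw}\leqslant C/|t-s|$.

For $1\leqslant k\leqslant N$, consider
\[
w_k=D_{kL}\,A_{(k+1)L}\cdots A_{NL}\,w\ .
\]
For fixed $(x,v,\omega)$, these are martingale differences in $\lambda$. The map $w\mapsto(w_k)$ has norm at most $1$ from $L_2$ to $\ell^2(L_2)$, and at most $2$ from $L_\infty$ to $\ell^\infty(L_\infty)$. By interpolation, $\sum_k\nn{w_k}^p\leqslant C\nn{w}^p\leqslant C$. We may thus fix $k$ with $\nn{w_k}\leqslant CN^{-1/p}\leqslant C/M$.

Put $t=kL$. By telescoping, $I-A_{(k+1)L}\cdots A_{NL}$ is the sum over $k<l\leqslant N$ of the operators $D_{lL}$, each composed with a product of averaging operators. Hence
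\begin{equation}\label{Slope}
\nn{D_tw}\leqslant\nn{w_k}+\sum_{k<l\leqslant N}\nn{D_tD_{lL}w}\leqslant\frac CM+\frac{CN}L\leqslant\frac CM\ .
\end{equation}

\smallskip\noindent\textbf{(d) Conclusion.}
Since $t+M\leqslant T$, inequalities (\ref{Line}), (\ref{Vanish}) and (\ref{Slope}) give
\[
\nn{D_tg_{t+M}}\leqslant C+\nn{D_t(g_0+tw)}+M\nn{D_tw}\leqslant C\ .
\]
By (\ref{Close}), the same bound holds with $F(\lambda,[x]+(t+M)v)$ in place of $g_{t+M}$. The event $\nu(v)\geqslant1/2$ has probability at least $1/2$. So there are $\lambda$, $z=[x]+tv$ and $v$ with $\nu(v)\geqslant1/2$ such that
\[
\|F(\lambda,z+Mv)-F(\lambda+\delta_z,z+Mv)\|\leqslant C\ .
\]
Our choice of $m$ ensures that $\nu(Mv)=M\nu(v)$. To pass from one of these two points to the other, the lamplighter must visit $z$. By (\ref{Word}), their distance is therefore at least $M/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
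Let $X_M$ be the group given by Proposition \ref{Finite}, and let $H=\bigoplus_{M\geqslant1}X_M$ be generated by the union of the generating sets. The word length of $h=(h_M)$ is $\sum_M|h_M|$. The projection $H\to X_M$ is $1$-Lipschitz, so $(\Z/2\Z)\wr X_M$ is isometrically embedded in $(\Z/2\Z)\wr H$. By Proposition \ref{Finite}, any Lipschitz map from the latter group to an $L_p$-space sends arbitrarily distant pairs to pairs at uniformly bounded distance. It is not a coarse embedding.

It remains to embed $H$. For $X=X_M$, consider the map
\[
\iota_M(h)=\Big(\big(mn^{-1/p}\cos(\,\cdot+2\pi h_j/m)\big)_{1\leqslant j\leqslant n}\ ,\ \delta_h\Big)
\]
to the $\ell^p$-sum of $n$ copies of $L_p(\R/2\pi\Z)$ and of $\ell^p(X)$. It is an orbit map of a linear isometric action. For $h\neq0$, the number $\|\iota_M(h)-\iota_M(0)\|^p$ is comparable to $1+\nu(h)^p$, with constants depending only on $p$.

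The map $\iota(h)=(\iota_M(h_M)-\iota_M(0))_M$ to the $\ell^p$-sum over $M$ is then equivariant. It is bounded on the generators, hence Lipschitz. By (\ref{Word}), it satisfies $|h|\leqslant C\|\iota(h)\|^p$. Thus $\alpha_p^\#(H)\geqslant1/p$.
\end{proof}

\begin{Rem}
The groups $X_M$ are finite and embed uniformly into $L_p$, while the groups $(\Z/2\Z)\wr X_M$ do not. So a version of Theorem \ref{Comp} with $q=p$ for finitely generated groups could not have estimates independent of the number of generators.
\end{Rem}

\section{Critical exponents: examples}\label{SecEx}

For a countable group $G$, let $p(G)\in[2,\infty]$ be the infimum of the numbers $p>2$ such that $G$ acts properly on an $L_p$-space. Theorem \ref{Act} with one trivial factor shows that $G$ then has a proper action for every $p>p(G)$, as was known from \cite{MdS}. The exponent cannot increase when we pass to a subgroup, so Theorem \ref{Act} determines it for wreath products.

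\begin{Cor}\label{Crit}
For all countable groups $G$ and $H$, one has
\[
p(G\wr H)=\max\{p(G),p(H)\}\ .
\]
\end{Cor}

Groups with the Haagerup property have $p(G)=2$, and hyperbolic groups have $p(G)<\infty$ \cite{Yu}. For $n\geqslant2$, the group $Sp(n,1)$ acts properly on an $L_p$-space for every $p>4n+2$ \cite{CTV}, and hence so do its lattices. These lattices have property (T), so the results of \cite{SV,CSV,Arn} do not apply to wreath products over them.

\begin{Cor}
\begin{enumerate}
\item Every group obtained from hyperbolic groups and countable groups with the Haagerup property, by finitely many wreath products and passages to subgroups, acts properly on some $L_q$-space with $q<\infty$.
\item If $\Lambda$ is a lattice in $Sp(n,1)$, with $n\geqslant2$, then $\Z\wr\Lambda$ and $\Lambda\wr\Lambda$ act properly on an $L_q$-space for every $q>4n+2$.
\end{enumerate}
\end{Cor}

Finally, let $F$ be a free group of finite rank $d$ and let $N$ be a normal subgroup of $F$. Magnus \cite{Mag} embedded $F/[N,N]$ into $\Z^d\wr(F/N)$. Applying Corollary \ref{Crit} repeatedly, we obtain:

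\begin{Cor}
Every term $N^{(k)}$ of the derived series of $N$ satisfies $p(F/N^{(k)})\leqslant p(F/N)$. In particular, if $F/N$ is hyperbolic, then all the groups $F/N^{(k)}$ act properly on $L_q$-spaces for one and the same $q<\infty$.
\end{Cor}

\end{document}
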